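\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Weak Sard, anomalous dissipation and the baker's map]
{A short proof that the weak Sard property can fail \\ without anomalous dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pappalettera \cite{Pa26}: a H\"older continuous, autonomous, divergence-free vector field on $\R^2$ can fail the weak Sard property and still produce no anomalous dissipation. The construction iterates an explicit smoothing of the baker's map, and the dissipation is controlled by one energy estimate. It yields a single field that belongs to $C^\alpha_c(\R^2,\R^2)$ for all $\alpha\in(0,1)$.
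\end{abstract}

\maketitle

\section{Introduction}

Let $u:\R^2\to\R^2$ be bounded, continuous and divergence-free. A passive scalar carried by $u$, with initial datum $\theta_0\in L^2(\R^2)$, evolves according to
\begin{equation}\label{eq:AD}
 \partial_t\theta^\kappa+u\cdot\nabla\theta^\kappa=\kappa\Delta\theta^\kappa,
 \qquad \kappa\in(0,1).
\end{equation}
There is exactly one solution in $C([0,1],L^2)\cap L^2([0,1],H^1)$, called the \emph{parabolic} solution, see \cite{BCC24}. One speaks of \emph{anomalous dissipation} when, for some $\theta_0$, the quantity $\kappa\int_0^1\|\nabla\theta^\kappa_t\|_{L^2}^2\,dt$ does not tend to zero as $\kappa\downarrow0$.

Many time-dependent fields are known to have this effect, see for instance \cite{DEIJ22,CCS23,EL24,AV25,LLT26}. Autonomous planar fields are more rigid, because they are Hamiltonian:
\[
 u=\nabla^\perp H:=(-\partial_2H,\partial_1H).
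\]
Write $S:=\{\nabla H=0\}$, and let $E^*$ be the set of points that lie in a connected component of a level set of $H$ with positive $\mathscr H^1$ measure. In the terminology of Alberti, Bianchini and Crippa \cite{ABC13,ABC14}, $H$ (or $u$) has the \emph{weak Sard property} if
\begin{equation}\label{eq:WS}
 H_\sharp(\mathbf 1_{S\cap E^*}\Leb^2)\perp\Leb^1 .
\end{equation}
They proved that \eqref{eq:WS} characterizes uniqueness of bounded solutions of the transport equation. Its relations with the stronger condition $H_\sharp(\mathbf 1_S\Leb^2)\perp\Leb^1$ and with the chain rule are studied in \cite{DGG26} and \cite{DG26}.

Uniqueness for the transport equation rules out anomalous dissipation \cite{Ro24}, so the dissipating autonomous field of Johansson and Sorella \cite{JS24} violates \eqref{eq:WS}. Bagnara, Boutros, De Lellis and Mayboroda \cite[Conjecture 1.3]{BBDM26} conjectured, on the torus, that anomalous dissipation occurs exactly when $H_\sharp(\mathbf 1_S\Leb^2)$ is not singular. Pappalettera \cite[Theorem 1.1]{Pa26} disproved this by constructing, for each $\alpha\in(0,1)$, a field in $C^\alpha_c$ that violates \eqref{eq:WS} and has no anomalous dissipation. The aim of this note is a simpler proof of that theorem. It gives the following slightly stronger statement, in which the field does not depend on $\alpha$.

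\begin{theorem}\label{thm:main}
There is an autonomous, divergence-free vector field $u\in\bigcap_{\alpha\in(0,1)}C^\alpha_c(\R^2,\R^2)$ that fails the weak Sard property \eqref{eq:WS} and such that, for every $\theta_0\in L^2(\R^2)$, the parabolic solutions of \eqref{eq:AD} satisfy
\begin{equation}\label{eq:nodiss}
 \lim_{\kappa\downarrow0}\kappa\int_0^1\|\nabla\theta^\kappa_t\|_{L^2}^2\,dt=0 .
\end{equation}
\end{theorem}

\subsection{Idea of the proof}
Take any $H_0\in C_c^\infty(\R^2)$ with $H_0(x,y)=y$ near the square $Q:=[-1,1]^2$. The baker's map of $Q$,
\begin{equation}\label{eq:baker}
 (x,y)\mapsto\Big(2x\mp1,\ \frac{y\pm1}{2}\Big)\qquad\text{for }\pm x>0,
\end{equation}
preserves area, and composing $H_0$ with it halves the gradient. We smooth this map at the cost of thin margins, repeat the operation inside each quadrant, and so on. After $q$ steps we have a Hamiltonian $H_q=H_0\circ\Gamma_q$, with $\Gamma_q$ area-preserving, whose gradient has size $2^{-q}$ on a family of squares of size $r_q$. These families shrink to a Cantor set of positive area. That set is critical for $H=\lim H_q$, and this violates \eqref{eq:WS}.

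If $\Theta$ is a smooth solution of the transport equation for $H_0$, then $\Theta\circ\Gamma_q$ is one for $H_q$. Comparing it with $\theta^\kappa$ shows that nothing is dissipated in the limit if $q=q(\kappa)$ can be chosen with
\[
 \|H-H_q\|_{L^\infty}\le\kappa\ll\|D\Gamma_q\|_{L^\infty}^{-2}.
\]
Up to powers of $q$, the two ends are $2^{-q}r_q$ and $4^{-q}$, so we need $r_q\ll2^{-q}$. H\"older continuity of $u$ asks for $r_q^\alpha\gg2^{-q}$. The choice $r_q\approx2^{-q-\sqrt q}$ meets both requirements for all $\alpha<1$.

Two ideas are taken from \cite{Pa26}, although none of its results is used. One is to obtain $H$ from an infinite composition of area-preserving maps that are affine on nested families of rectangles. The other is to compare $\theta^\kappa$ with inviscid solutions for $H_q$, with an error measured by $\|H-H_q\|_{L^\infty}$. The simplifications are the following.
\begin{itemize}
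\item The building block of \cite{Pa26} is composed of two layers of quarter turns along superellipses, in the spirit of \cite{EZ19}, on a grid with three parameters tuned to $\alpha$. Ours is given by the formula \eqref{eq:FG}, and all bounds on the iteration are read off from the identity \eqref{eq:key}.
\item We pull back solutions of one fixed smooth equation. This removes the parametrization of an annulus and the estimate on the gradient of the flow of $H_q$.
\item One energy inequality bounds the dissipation directly. It replaces two comparison lemmas and an auxiliary viscous problem.
\end{itemize}
The remaining ingredients are classical. Limits of smooth conjugates go back to Anosov and Katok \cite{AK70}. Nested squares with summable margins are used for Sard-type counterexamples in \cite{ABC13,DGG26}. Formula \eqref{eq:FG} is an instance of the method of generating functions, which for the baker's map is familiar from its quantization, cf.\ \cite{BV89}. Energy comparisons with an inviscid solution appear in \cite{DEIJ22} and \cite[Remark 1.2]{JS24}.

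\subsection{Organization of the paper}
Section~\ref{sec:maps} contains the construction of the maps $\Gamma_q$, and Section~\ref{sec:H} that of the Hamiltonian. We prove \eqref{eq:nodiss} in Section~\ref{sec:diss} and the failure of \eqref{eq:WS} in Section~\ref{sec:sard}. The constants implicit in $\lesssim$ and $\approx$ are absolute, and matrices carry the operator norm.

\section{Area-preserving coordinates on the square}\label{sec:maps}

\subsection{Smooth baker's maps}
The map in the next lemma has generating function $xh+p(x)p(h)$, where $p$ is a smoothed tent function. The exact tent $p(t)=1-|t|$ would give \eqref{eq:baker}.

\begin{lemma}\label{lem:baker}
There is a constant $M>0$ such that, for every $\eps\in(0,1/12)$, there is a smooth diffeomorphism $B_\eps$ of $\R^2$ with $\det DB_\eps\equiv1$ and the following properties:
\begin{enumerate}
\item[(i)] $B_\eps$ is the identity outside $(1-\eps)Q$;
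\item[(ii)] $DB_\eps=\diag(a_\eps,a_\eps^{-1})$, where $a_\eps:=1+(1-\eps)^2$, on the four squares that form
\[
 P_\eps:=\{(x,y):\ |x|,|y|\in[6\eps,1-6\eps]\};
\]
\item[(iii)] $\|DB_\eps\|_{L^\infty}+\|D^2B_\eps\|_{L^\infty}\lesssim\eps^{-M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the convolution of $t\mapsto(1-\eps)\max\{1-2\eps-|t|,0\}$ with a standard even mollifier supported in $[-\eps,\eps]$. Then $p$ is even and supported in $[-1+\eps,1-\eps]$. It satisfies $|p|,|p'|\le1-\eps$ and $|p''|,|p'''|\lesssim\eps^{-2}$, and
\[
 p(t)=(1-\eps)(1-2\eps-t)\qquad\text{for }t\in I:=[\eps,1-3\eps].
\]
Define
\begin{equation}\label{eq:FG}
 F(x,h):=\big(x,\ h+p'(x)p(h)\big),\qquad
 G(x,h):=\big(x+p(x)p'(h),\ h\big),\qquad
 B_\eps:=G\circ F^{-1}.
\end{equation}
The maps $F$ and $G$ have the same Jacobian determinant,
\[
 J(x,h)=1+p'(x)p'(h)\ge1-(1-\eps)^2\ge\eps .
\]
Each of them fixes one coordinate, is strictly increasing in the other, and is the identity outside $(1-\eps)Q$. So both are diffeomorphisms of $\R^2$, $\det DB_\eps\equiv1$, and (i) holds.

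On $I\times I$ we have $F(x,h)=(x,\,h-(1-\eps)^2(1-2\eps-h))$, so that $DF=\diag(1,a_\eps)$, and likewise $DG=\diag(a_\eps,1)$. Hence $DB_\eps=\diag(a_\eps,a_\eps^{-1})$ on $F(I\times I)=I\times[y_-,y_+]$, where
\[
 y_-=\eps-(1-\eps)^2(1-3\eps)\le-1+6\eps,\qquad
 y_+=1-3\eps-(1-\eps)^2\eps\ge1-4\eps .
\]
This rectangle contains the two squares of $P_\eps$ with $x>0$. The other two follow by symmetry, since $F$ and $G$ are odd. This proves (ii).

By the chain rule, the entries of $(DB_\eps)\circ F$ and $(D^2B_\eps)\circ F$ are fixed polynomials in $1/J$ and in $p^{(k)}(x),p^{(k)}(h)$, $0\le k\le3$. All these quantities are $O(\eps^{-2})$, which gives (iii).
\end{proof}

\subsection{Choice of parameters and recursion}
Let $\eps_q:=(q+4)^{-2}$ for $q\ge0$. We define finite families $\mathscr Q_q$ of squares $c+r_qQ$ with disjoint interiors, starting from $\mathscr Q_0:=\{Q\}$. To obtain $\mathscr Q_{q+1}$, replace each $c+r_qQ\in\mathscr Q_q$ by the four squares of $c+r_qP_{\eps_q}$. If $q+1$ is a perfect square, cut each of these once more into four equal squares.

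Let $K_q$ be the union of the squares in $\mathscr Q_q$, so that $K_{q+1}\subset K_q$, and let $A_q:=\prod_{j<q}a_{\eps_j}$. Since $\sum_j\eps_j<\infty$ and $1-\eps\le a_\eps/2\le1$, we have
\begin{equation}\label{eq:sizes}
\begin{gathered}
 r_q=2^{-q-\lfloor\sqrt q\rfloor}\prod_{j<q}(1-12\eps_j)\approx2^{-q-\sqrt q},
 \qquad A_q\approx2^q,\\
 \Leb^2(K_q)=4\prod_{j<q}(1-12\eps_j)^2\approx1 .
\end{gathered}
\end{equation}

Let $\beta_q$ be the identity outside $K_q$, and on each square $c+r_qQ\in\mathscr Q_q$ set
\[
 \beta_q(z):=c+r_qB_{\eps_q}\Big(\frac{z-c}{r_q}\Big).
\]
By Lemma~\ref{lem:baker}, $\beta_q$ is a smooth diffeomorphism of $\R^2$ with determinant $1$. It maps every square of $\mathscr Q_q$ onto itself, and
\begin{equation}\label{eq:beta}
 \|\beta_q^{\pm1}-\id\|_{L^\infty}\lesssim r_q,\qquad
 \|D^k(\beta_q-\id)\|_{L^\infty}\lesssim\eps_q^{-M}r_q^{1-k}\quad(k=1,2).
\end{equation}
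Finally, put $\Gamma_0:=\id$ and $\Gamma_{q+1}:=\Gamma_q\circ\beta_q$. These diffeomorphisms have determinant $1$ and are the identity outside $Q$.

\begin{lemma}\label{lem:Gamma}
For every $q\ge0$ we have $D\Gamma_q=\diag(A_q,A_q^{-1})$ on $K_q$, and on all of $\R^2$
\begin{equation}\label{eq:key}
 \Gamma_{q+1}-\Gamma_q=\diag(A_q,A_q^{-1})\,(\beta_q-\id).
\end{equation}
Moreover $\|D\Gamma_q\|_{L^\infty}\lesssim2^q\eps_q^{-M}$, and $\Gamma_q$ converges uniformly to an area-preserving homeomorphism $\Gamma$ of $\R^2$ that is the identity outside $Q$.
\end{lemma}

\begin{proof}
If $z\in K_{q+1}$, then $\beta_q(z)\in K_q$ and $D\beta_q(z)=\diag(a_{\eps_q},a_{\eps_q}^{-1})$. The first claim follows by induction. In particular $\Gamma_q$ is affine on each square of $\mathscr Q_q$. As $\beta_q$ preserves these squares, \eqref{eq:key} holds on $K_q$. Outside $K_q$ both sides vanish.

Differentiating \eqref{eq:key} and summing, we get from \eqref{eq:sizes} and \eqref{eq:beta}
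\[
 \|D\Gamma_q\|_{L^\infty}\lesssim1+\sum_{j<q}2^j\eps_j^{-M}\lesssim2^q\eps_q^{-M}.
\]
We also have
\[
 \|\Gamma_{q+1}-\Gamma_q\|_{L^\infty}\lesssim2^qr_q\lesssim2^{-\sqrt q},\qquad
 \|\Gamma_{q+1}^{-1}-\Gamma_q^{-1}\|_{L^\infty}=\|\beta_q^{-1}-\id\|_{L^\infty}\lesssim r_q .
\]
Both bounds are summable, so $\Gamma_q$ and $\Gamma_q^{-1}$ converge uniformly to continuous maps. Passing to the limit in $\Gamma_q\circ\Gamma_q^{-1}=\Gamma_q^{-1}\circ\Gamma_q=\id$ shows that the limits are inverse to each other. Passing to the limit in $\int f\circ\Gamma_q=\int f$, for $f\in C_c(\R^2)$, shows that $\Gamma$ preserves area.
\end{proof}

\section{Construction of the Hamiltonian}\label{sec:H}

Fix $H_0\in C_c^\infty(\R^2)$ with $H_0(x,y)=y$ in a neighborhood of $Q$, and define
\[
 H_q:=H_0\circ\Gamma_q,\qquad H:=H_0\circ\Gamma,\qquad u:=\nabla^\perp H .
\]
Outside $Q$ we have $H=H_q=H_0$, so $H$ has compact support. On $Q$, the functions $H_q$ and $H$ are the second components of $\Gamma_q$ and $\Gamma$.

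\begin{proposition}\label{prop:H}
For every $\alpha\in(0,1)$ we have $H_q\to H$ in $C^{1,\alpha}(\R^2)$. Moreover, for some constant $C_0\ge1$,
\begin{equation}\label{eq:delta}
 \|H-H_q\|_{L^\infty}\le\delta_q:=C_0\,4^{-q}\,2^{-\sqrt q}\qquad\text{for all }q\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:key}, $g_q:=H_{q+1}-H_q$ is the second component of $A_q^{-1}(\beta_q-\id)$. So \eqref{eq:sizes} and \eqref{eq:beta} give
\[
 \|g_q\|_{L^\infty}\lesssim2^{-q}r_q,\qquad
 \|\nabla g_q\|_{L^\infty}\lesssim2^{-q}\eps_q^{-M},\qquad
 \|D^2g_q\|_{L^\infty}\lesssim2^{-q}\eps_q^{-M}r_q^{-1}.
\]
Since $H_q\to H$ uniformly, summing the first bound yields \eqref{eq:delta}. Interpolating between the other two,
\[
 \|g_q\|_{C^{1,\alpha}}\lesssim2^{-q}\eps_q^{-M}r_q^{-\alpha}
 \lesssim(q+4)^{2M}\,2^{-(1-\alpha)q+\sqrt q},
\]
and this is summable for every $\alpha<1$.
\end{proof}

\section{Absence of anomalous dissipation}\label{sec:diss}

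The following inequality compares $\theta^\kappa$ with a smooth function transported by a nearby Hamiltonian.

\begin{lemma}\label{lem:energy}
Let $\tilde H\in C_c^\infty(\R^2)$ satisfy $\|H-\tilde H\|_{L^\infty}\le\kappa$, and let $\vartheta\in C_c^\infty([0,1]\times\R^2)$ solve $\partial_t\vartheta+\nabla^\perp\tilde H\cdot\nabla\vartheta=0$. Then the parabolic solution of \eqref{eq:AD} satisfies
\[
 \kappa\int_0^1\|\nabla\theta^\kappa_t\|_{L^2}^2\,dt
 \le\|\theta_0-\vartheta_0\|_{L^2}^2+2\kappa\int_0^1\|\nabla\vartheta_t\|_{L^2}^2\,dt .
\]
\end{lemma}

\begin{proof}
Put $e:=H-\tilde H$ and $w:=\theta^\kappa-\vartheta$. Since $\nabla^\perp e\cdot\nabla\vartheta=-\dive(e\nabla^\perp\vartheta)$, we have
\[
 \partial_tw+u\cdot\nabla w=\dive\big(\kappa\nabla\theta^\kappa+e\nabla^\perp\vartheta\big).
\]
Here $w\in L^2_tH^1_x$ and $\partial_tw\in L^2_tH^{-1}_x$, so $\|w\|_{L^2}^2$ is absolutely continuous with derivative $2\langle\partial_tw,w\rangle$, see \cite[Ch.~III, Lemma 1.2]{Te77}. The transport term does not contribute, because $u$ is bounded and divergence-free. Using $\nabla^\perp\vartheta\cdot\nabla\vartheta=0$, we find
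\begin{align*}
 \frac12\frac{d}{dt}\|w\|_{L^2}^2
 &=-\int\big(\kappa\nabla\theta^\kappa+e\nabla^\perp\vartheta\big)\cdot\big(\nabla\theta^\kappa-\nabla\vartheta\big)\\
 &=-\kappa\|\nabla\theta^\kappa\|_{L^2}^2+\int\big(\kappa\nabla\vartheta-e\nabla^\perp\vartheta\big)\cdot\nabla\theta^\kappa
 \le-\frac\kappa2\|\nabla\theta^\kappa\|_{L^2}^2+\kappa\|\nabla\vartheta\|_{L^2}^2 .
\end{align*}
The last step is Young's inequality together with $|\kappa\nabla\vartheta-e\nabla^\perp\vartheta|\le\sqrt2\,\kappa|\nabla\vartheta|$. Integration in time gives the claim.
\end{proof}

\begin{proposition}\label{prop:diss}
The field $u$ satisfies \eqref{eq:nodiss} for every $\theta_0\in L^2(\R^2)$.
\end{proposition}

\begin{proof}
The sequence $\delta_q$ in \eqref{eq:delta} decreases to zero, with $\delta_0\ge1$ and $\delta_{q-1}\le8\delta_q$. For $\kappa\in(0,1)$ let $q=q(\kappa)\ge1$ be defined by $\delta_q\le\kappa<\delta_{q-1}$. Then $\|H-H_q\|_{L^\infty}\le\kappa$. As $\kappa\downarrow0$ we have $q\to\infty$, and by Lemma~\ref{lem:Gamma}
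\begin{equation}\label{eq:window}
 \kappa\|D\Gamma_q\|_{L^\infty}^2\lesssim\delta_q\,4^q\eps_q^{-2M}\lesssim(q+4)^{4M}\,2^{-\sqrt q}\longrightarrow0 .
\end{equation}

Take any $\Theta_0\in C_c^\infty(\R^2)$. Let $\Theta\in C_c^\infty([0,1]\times\R^2)$ be the solution of $\partial_t\Theta+\nabla^\perp H_0\cdot\nabla\Theta=0$ with this datum, and set $\vartheta_t:=\Theta_t\circ\Gamma_q$. Since $\nabla^\perp f\cdot\nabla g=\det D(f,g)$ and $\det D\Gamma_q\equiv1$, the chain rule gives
\[
 \partial_t\vartheta+\nabla^\perp H_q\cdot\nabla\vartheta=0,\qquad
 \|\nabla\vartheta_t\|_{L^2}\le\|D\Gamma_q\|_{L^\infty}\|\nabla\Theta_t\|_{L^2}.
\]
Lemma~\ref{lem:energy} with $\tilde H=H_q$ therefore yields
\[
 \kappa\int_0^1\|\nabla\theta^\kappa_t\|_{L^2}^2\,dt
 \le\|\theta_0-\Theta_0\circ\Gamma_q\|_{L^2}^2
 +2\kappa\|D\Gamma_q\|_{L^\infty}^2\int_0^1\|\nabla\Theta_t\|_{L^2}^2\,dt .
\]
The last term tends to zero by \eqref{eq:window}. The functions $\Theta_0\circ\Gamma_q$ converge uniformly to $\Theta_0\circ\Gamma$ and agree with it outside $Q$, so they converge in $L^2$. Since $\Gamma$ preserves area,
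\[
 \limsup_{\kappa\downarrow0}\kappa\int_0^1\|\nabla\theta^\kappa_t\|_{L^2}^2\,dt
 \le\|\theta_0-\Theta_0\circ\Gamma\|_{L^2}^2=\|\theta_0\circ\Gamma^{-1}-\Theta_0\|_{L^2}^2 .
\]
The right-hand side can be made arbitrarily small, because $C_c^\infty(\R^2)$ is dense in $L^2(\R^2)$.
\end{proof}

\section{Failure of the weak Sard property}\label{sec:sard}

Let $K:=\bigcap_{q\ge0}K_q\subset Q$. By \eqref{eq:sizes}, this compact set has positive area.

\begin{proposition}\label{prop:sard}
We have $K\subset S\cap E^*$, and the nonzero measure $H_\sharp(\mathbf 1_K\Leb^2)$ is absolutely continuous with respect to $\Leb^1$. In particular, $H$ does not satisfy \eqref{eq:WS}.
\end{proposition}

\begin{proof}
On $K$ we have $\nabla H_q=(0,A_q^{-1})\to0$ by Lemma~\ref{lem:Gamma}. Hence $K\subset S$ by Proposition~\ref{prop:H}.

Recall that $\Gamma$ is an area-preserving homeomorphism of $Q$ that fixes $\partial Q$, and that $H|_Q$ is its second component. A point $z\in Q$ with $H(z)=h$ thus lies on the arc $\Gamma^{-1}([-1,1]\times\{h\})\subset H^{-1}(\{h\})$. This arc joins $(-1,h)$ to $(1,h)$, so its $\mathscr H^1$ measure is at least $2$. Hence $Q\subset E^*$. Moreover,
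\[
 H_\sharp(\mathbf 1_K\Leb^2)\le H_\sharp(\mathbf 1_Q\Leb^2)=2\cdot\mathbf 1_{[-1,1]}\Leb^1 .
\]
So $H_\sharp(\mathbf 1_{S\cap E^*}\Leb^2)$ dominates a nonzero absolutely continuous measure and cannot be singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The field $u=\nabla^\perp H$ is autonomous, divergence-free and compactly supported. It lies in $C^\alpha$ for every $\alpha\in(0,1)$ by Proposition~\ref{prop:H}. It satisfies \eqref{eq:nodiss} by Proposition~\ref{prop:diss}, and it fails the weak Sard property by Proposition~\ref{prop:sard}.
\end{proof}

\end{document}
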